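\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\title{Conjunctive grammars for the squares\\ and other sparse sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the sets of integers that can be defined recursively by unions, intersections and sumsets, or equivalently the one-letter languages generated by conjunctive grammars. We show that the squares form such a set. So does every set whose elements up to $x$ can be listed in time $O(x/\log^{100}x)$, and so does its complement. Apart from the power of the logarithm, this condition is known to be necessary.
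\end{abstract}

\section{Introduction}

In 2001 Okhotin \cite{O1} extended context-free grammars by allowing conjunction in their rules. Over a one-letter alphabet a language is just a subset of $\N=\{0,1,2,\dots\}$, and concatenation becomes the sumset $\cA+\cB=\{a+b:a\in\cA,\ b\in\cB\}$. His notion then takes the following form.

\begin{definition}\label{def}
Consider a finite system of equations
\[X_i=\varphi_i(X_1,\dots,X_r)\qquad(1\le i\le r)\]
in unknown subsets of $\N$, where each $\varphi_i$ is built from the unknowns and from singletons by the operations $\cup$, $\cap$ and $+$. Iterating the equations from the empty sets gives, in the limit, the least solution. A set is \emph{conjunctive} if it is a component of the least solution of such a system.
\end{definition}

Without intersections one obtains only ultimately periodic sets, by a theorem of Ginsburg and Rice \cite{GR}. Okhotin \cite{O2} asked whether intersections give anything more, and Je\.z \cite{J} found that they do. The powers of $4$ are conjunctive, as is every set whose base $b$ expansions form a regular language. Je\.z and Okhotin \cite{JO1} extended this to expansions accepted by a trellis automaton, that is, a one-way cellular automaton working in real time. They also constructed a conjunctive set that is EXPTIME-complete in binary notation \cite{JO2}. In the other direction, the parsing algorithm of Okhotin and Reitwie\ss ner \cite{OR} finds the elements up to $x$ of any conjunctive set in time $x(\log x)^{O(1)}$. The survey \cite{O3} contains further references.

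These constructions give sets described by patterns of digits, or sets of numbers specially designed to encode computations. Given a set defined by an arithmetic condition, they offer little help. To our knowledge the following problem has remained open, and so has its counterpart for Boolean grammars, which allow negation as well.

\begin{problem}\label{prob}
Is the set of squares conjunctive? In other words, does $\{a^{n^2}:n\ge0\}$ have a conjunctive grammar?
\end{problem}

We answer this affirmatively. In fact no special property of the squares is involved. Our main result, Theorem \ref{main}, says that \emph{any} set whose elements up to $x$ can be listed in time $O(x/\log^{100}x)$ is conjunctive, together with its complement.

The proof combines an additive decomposition with a simulation of Turing machines. Gyarmati, Konyagin and S\'ark\"ozy \cite{GKS} showed that a subset of $\mathbb{F}_p$ that omits at most $cp/\log p$ elements, for a suitable $c>0$, is a non-trivial sumset. We prove a statement of this kind in which the summands lie in prescribed arithmetic progressions and can be found quickly. It uses a potential function in the manner of Erd\H{o}s and Selfridge \cite{ES}. The summands are then generated by a simulation that stores a tape in zones of geometrically increasing size, an idea from Hennie and Stearns \cite{HS} and Pippenger and Fischer \cite{PF}. Throughout we use Je\.z's device \cite{J} of discarding the unwanted terms of a sumset by a condition on digits.

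We remark that the shape of the equations in Definition \ref{def} matters. If arbitrary expressions are allowed on both sides, then every recursive set occurs in a unique solution \cite{JO3}, but such systems do not correspond to grammars.

\section{Announcement of results}

We postpone the general theorem to section \ref{sec:general}, and first describe some of its consequences. Unless stated otherwise, polynomial time means polynomial in the number of binary digits.

\subsection{Squares and other polynomial sequences}

\begin{theorem}\label{squares}
The squares and the non-squares are conjunctive. More generally, let $F:\N\to\N$ be computable in polynomial time, with $F(n)\ge n^{1+\epsilon}$ for some $\epsilon>0$ and all large $n$. If $\cT\subseteq\N$ is decidable in polynomial time, then $F(\cT)$ and its complement are conjunctive.
\end{theorem}

\begin{corollary}\label{cor}
If $F$ is a polynomial with $F(\N)\subseteq\N$, then $F(\N)$ is conjunctive. So are the sums of two squares, the squares of primes, and the primes of the form $n^2+1$.
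\end{corollary}

Let us indicate where the difficulty lies. A system with $r$ unknowns stores only $r$ bits at each integer, and these depend only on the bits stored at smaller integers. One can hope to compute with a number $n$ if a block of integers just below it is reserved as working space. This suits subsets of a progression whose difference is a power of $\log n$. But an arbitrary sparse set does not lie in such a progression, and we cannot reserve space for every candidate $n$.

We therefore begin with the complement of our set, and write it locally as $\cA+\cB$. Here $\cA$ lies in one residue class modulo a power of $4$, and $\cB$ in one class modulo a power of $5$. Each summand leaves room for a computation, although their sum contains almost all integers. A final recursion on binary expansions recovers a sparse set from the complements of two other sparse sets.

\subsection{Sets defined by their prime factors}

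\begin{theorem}\label{smooth}
The powerful numbers are conjunctive. If $f:\N\to\N$ is computable in polynomial time, and $f(n)\le n^{1/(300\log\log n)}$ for large $n$, then the positive integers $n$ with no prime factor exceeding $f(n)$ form a conjunctive set. The complements of these sets are conjunctive as well.
\end{theorem}

Our method does not decide whether the primes are conjunctive, since there are too many of them to list in the time allowed.

\subsection{A description of polynomial time}

\begin{theorem}\label{padding}
Let $\cT\subseteq\N$. Membership of $n$ in $\cT$ can be decided in time polynomial in $n$ itself if and only if $\{n^d:n\in\cT\}$ is conjunctive for some integer $d\ge1$.
\end{theorem}

\section{Some preliminary results}

\subsection{Closure properties and digit conditions}

A conjunctive set may be used as a constant in a system, since we can append the equations that define it. In particular, conjunctive sets are closed under $\cup$, $\cap$ and $+$. They are also closed under changing finitely many elements, because $[n_0,\infty)$ is conjunctive. (All our intervals consist of integers.) We need one result from the literature.

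\begin{lemma}[Je\.z and Okhotin \cite{JO1}]\label{JO}
Let $b\ge2$. If the base $b$ expansions of a set of positive integers, written without leading zeros, form a linear context-free language, then the set is conjunctive.
\end{lemma}

Their theorem covers all languages accepted by trellis automata. These include the linear context-free languages, and hence the regular ones.

\subsection{Equations with a parameter}

Fix $b\in\{4,5\}$. A \emph{family} is a sequence $Y=(Y_k)_{k\ge1}$ of subsets of $\N$. At level $k$ we always write $w=b^k$, so that for example $[0,w)$ denotes a family. We apply $\cup$, $\cap$ and the operation
\[Y\oplus Y'=Y+Y'+\{1\}\]
level by level. Call $Y$ \emph{representable} if its code
\[[Y]=\{b^k(by+1):k\ge1,\ y\in Y_k\}\]
is conjunctive. Note that $b^k(by+1)$ determines $k$ and $y$.

\begin{lemma}\label{param}
Consider a system as in Definition \ref{def} whose unknowns are families, whose constants are representable families, and whose operations are $\cup,\cap,\oplus$. Then the components of its least solution are representable.
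\end{lemma}

\begin{proof}
Coding commutes with unions and intersections. Let $C_d$ be the set of positive integers whose last non-zero digit in base $b$ is $d$, and let $G=\{(b-1)b^j:j\ge0\}$. These sets are conjunctive by Lemma \ref{JO}. We claim that
\[[Y\oplus Y']=\Big(\big(([Y]+[Y'])\cap C_2\big)+G\Big)\cap C_1 .\]
A sum of codes from different levels lies in $C_1$, and is discarded. A sum from the same level is $b^k(b(y+y')+2)\in C_2$. Adding $(b-1)b^j$ gives last non-zero digit $b-1$ if $j<k$, and $2$ if $j>k$. For $j=k$ it gives $b^k(b(y+y'+1)+1)$. This proves the claim.

We may thus translate the system into one for the codes. The successive iterates of the two systems correspond, and hence so do their least solutions.
\end{proof}

Let $c\in\{1,2\}$, and let $R_1,R_2$ be regular languages of digits. Let $Y_k$ consist of the numbers having an expansion $uv$, with leading zeros allowed, such that $u\in R_1$, $v\in R_2$ and $|v|=ck$. We call such a family \emph{basic}. Its code is given by the words $uv10^k$, which form a linear context-free language, and still do so when leading zeros are removed. So basic families are representable.

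Among the basic families are $[0,w)$, $[0,w^2)$, $[w,\infty)$, and the singletons $\{w-3\}$, $\{w-2\}$, $\{w-1\}$, $\{w\}$, $\{w^2-1\}$. Consequently, in Lemma \ref{param} we may also use translation by $w-2$, $w-1$, $w$, $w+1$ or $w^2$.

\subsection{A delay operation}

Let
\[T=\{y:(y\bmod w^2)<w\},\qquad T'=\N\setminus T.\]
These families are representable, being the least solutions of $X=X_0\cup(X+w^2)$ for $X_0=[0,w)$ and for $X_0=[0,w^2)\cap[w,\infty)$. The next lemma translates each number by an amount that depends on its residue modulo $w$.

\begin{lemma}\label{delay}
There is an expression $\Delta(X)$, built from $X$ and representable families by $\cap$ and $\oplus$, such that at every level
\[\Delta(X)=\{(t+b^i)w^2+i:\ t\ge0,\ 2\le i\le w-2,\ tw^2+(w-1)w+i\in X\}.\]
\end{lemma}

\begin{proof}
The following families are basic:
\begin{align*}
I&=\{y:2\le(y\bmod w)\le w-2\}, & W&=w\N,\\
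H&=\{y:\lfloor y/w^2\rfloor=b^j-2\text{ for some }j\ge1\}, & P&=\{(b-1)b^jw^2:j\ge1\}.
\end{align*}
Put $e_j=(b^j-2)w^2+j(w-1)-1$, and
\[D=\{j(w-1):0\le j\le w+1\},\qquad E=\{e_j:1\le j\le w+1\}.\]
Then $D$ is the least solution of $X=\{0\}\cup((X+(w-1))\cap[0,w^2))$, and $E$ is the least solution of
\[X=\big(\{(b-2)w^2\}+(w-2)\big)\cup\Big(\big((X\oplus P)+(w-2)\big)\cap H\Big).\]
To see the latter, note that the first term is $\{e_1\}$, and consider
\[e_j+(b-1)b^{j'}w^2+w-1.\]
If $j\le w$, its quotient on division by $w^2$ is $b^j+(b-1)b^{j'}-2$. It therefore lies in $H$ exactly when $j'=j$, and then it equals $e_{j+1}$. If $j=w+1$, the quotient is $-1$ modulo $b$, and the number is not in $H$. So $D$ and $E$ are representable.

Now define
\[X'=((X\cap I)+w)\cap T,\quad X''=(X'\oplus E)\cap W,\quad \Delta(X)=(X''\oplus D)\cap T.\]
The elements of $X'$ are the numbers $(t+1)w^2+i$, with $t,i$ as in the statement. Adding $e_j+1$ gives $(t+b^j-1)w^2+jw+i-j$, which is divisible by $w$ exactly when $j=i$. Thus $X''$ consists of the numbers $(t+b^i-1)w^2+iw$.

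Finally, the numbers $iw+1+j(w-1)$ with $0\le j\le w+1$ all lie in $[w,2w^2)$. The one with $j=w+1-i$ equals $w^2+i$, and its neighbours $w^2+i\pm(w-1)$ lie outside $[w^2,w^2+w)$. So it is the only one in $T$, and the lemma follows.
\end{proof}

\section{A general construction}\label{sec:general}

\subsection{A general representation theorem}

All algorithms run on deterministic multitape Turing machines. We say that $\cS$ is \emph{listable in time $\theta(x)$} if some machine, given a large integer $x$, writes the binary expansions of the elements of $\cS\cap[0,x]$ in $O(\theta(x))$ steps. Any order is allowed, and so are repetitions. We shall often use that $2^{O(L)}$ numbers with $O(L)$ digits can be merge sorted, or reduced modulo a number with $O(L)$ digits, in $O(L^2)$ steps per entry.

\begin{theorem}\label{main}
If $\cS\subseteq\N$ is listable in time $x/\log^{100}x$, then $\cS$ and $\N\setminus\cS$ are conjunctive.
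\end{theorem}

We have not optimised the exponent $100$. By the result of Okhotin and Reitwie\ss ner quoted in the introduction, the hypothesis differs from a necessary condition only by a power of $\log x$.

\subsection{Deduction of Theorem \ref{main} from two propositions}

For $b\in\{4,5\}$ and $L\ge2$, let $w_b(L)$ be the least power of $b$ that is at least $L^4$, and put
\[\cP_b(L)=\{n\in\N:n\equiv(b+1)w_b(L)\pmod{w_b(L)^5}\}.\]
The moduli of $\cP_4(L)$ and $\cP_5(L)$ are coprime, and both have order of magnitude $L^{20}$. Our first proposition provides the decomposition.

\begin{proposition}\label{decomp}
Let $\cS$ be listable in time $x/\log^{90}x$, and fix an integer $16\le a<32$. Given a large integer $L$, and writing $x=2^L$, one can compute in $O(x/L^{17})$ steps increasing lists of sets
\[\cA_L\subseteq\cP_4(L)\cap[(a-9)x,(a-7)x),\qquad \cB_L\subseteq\cP_5(L)\cap[8x,9x),\]
such that, with $\cJ_L=[ax,(a+1)x)$,
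\[(\cA_L+\cB_L)\cap\cJ_L=\cJ_L\setminus\cS.\]
\end{proposition}

The second deals with the summands.

\begin{proposition}\label{simul}
Let $b\in\{4,5\}$, and for each large $L$ let
\[\cZ_L\subseteq\cP_b(L)\cap[2^L,2^{L+5}).\]
Suppose that some machine, given $L$, lists $\cZ_L$ in increasing order in $O(2^L/L^{17})$ steps. Then $\bigcup_L\cZ_L$ is conjunctive.
\end{proposition}

Assuming these, we prove Theorem \ref{main} in two stages.

\begin{itemize}
\item \emph{If $\cS$ is listable in time $x/\log^{90}x$, then $\N\setminus\cS$ is conjunctive.} Fix $a$, and let $L$ run over the large integers in one class modulo $3$. Let $\cA,\cB,\cJ$ be the unions of the corresponding sets $\cA_L,\cB_L,\cJ_L$. Then $\cA$ and $\cB$ are conjunctive by Proposition \ref{simul}, and $\cJ$ by Lemma \ref{JO} in base $2$.

If $L'\le L-3$ and $x=2^L$, then $\cA_L+\cB_{L'}$ and $\cA_{L'}+\cB_L$ lie in $[7x,ax)$, which is disjoint from $\cJ$. Also $\cA_L+\cB_L$ lies in $[15x,33x)$, which meets $\cJ$ only in $\cJ_L$. Hence
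\[(\cA+\cB)\cap\cJ=\cJ\setminus\cS.\]
As $a$ and the class of $L$ vary, the $48$ sets $\cJ$ cover all large integers. Taking the union proves the claim.

\item \emph{If $\cS$ is listable in time $x/\log^{100}x$, then $\cS$ is conjunctive.} Let $\cU$ consist of $0$ and all numbers obtained from an element of $\cS$ by replacing a final block of binary digits, possibly empty, by zeros. With $\Pi=\{1,2,4,\dots\}$, put
\[\cV=(\cU+\Pi)\setminus\cU,\qquad \cV'=\cU\setminus\cS.\]
A non-zero $u\in\cU$ comes from an element of $\cS$ smaller than $2u$. So the elements of $\cU$ and $\cU+\Pi$ up to $x$ can be written in lists with $O(x/\log^{98}x)$ entries. Sorting these shows that $\cV$ and $\cV'$ are listable in time $x/\log^{96}x$. By the first stage their complements are conjunctive. Now consider
\[X=\{0\}\cup\big((X+\Pi)\cap(\N\setminus\cV)\big).\]
Every non-zero $u\in\cU$ is a smaller element of $\cU$ plus a power of two, as we see on clearing its last non-zero digit. Thus $\cU$ is a solution, and by induction it is contained in every solution. Therefore $\cU$ is conjunctive, and so is $\cS=\cU\cap(\N\setminus\cV')$. \qed
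\end{itemize}

\subsection{Proofs of the propositions}

\begin{proof}[Proof of Proposition \ref{decomp}]
Let $q$ and $q'$ be the moduli of $\cP_4(L)$ and $\cP_5(L)$, and put
\[Q=qq',\qquad K=2L^2+1,\qquad m=Kq.\]
Choose $N=2^\ell Q$ in $(x/2,x]$, and let $U$ be the image of $\cS\cap[0,33x]$ in $\Z/N\Z$. We have $Q\ll L^{40}$, $m\ll L^{22}$ and $|U|\ll x/L^{90}$. So for large $L$,
\begin{equation}\label{small}
8Qm^2|U|\le N.
\end{equation}

We shall choose $r_1,\dots,r_m\in\Z/N\Z$ in turn. We require that $r_i\equiv i\pmod q$, and that $r_i$ lie in the class modulo $q'$ that defines $\cP_5(L)$. This prescribes $r_i$ modulo $Q$. Write
\[V_i=U+\{0,\pm r_1,\dots,\pm r_{i-1}\},\qquad Z_i=(V_i+r_i)\cup(V_i-r_i),\]
and
\[\nu_i(z)=\#\{j\le i:z\in Z_j\},\qquad \Phi_i=\sum_{z\in\Z/N\Z}2^{\nu_i(z)}.\]
Then $\Phi_0=N$ and $\Phi_i-\Phi_{i-1}\le G_i(r_i)$, where
\[G_i(r)=\sum_{v\in V_i}\big(2^{\nu_{i-1}(v+r)}+2^{\nu_{i-1}(v-r)}\big).\]
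The sum of $G_i(r)$ over all $r$ is $2|V_i|\Phi_{i-1}\le4m|U|\Phi_{i-1}$. By \eqref{small}, its mean over the prescribed class is at most $\Phi_{i-1}/(2m)$. Choose $r_i$ in that class so that $G_i(r_i)$ does not exceed the mean. Then $\Phi_m\le e^{1/2}N<2^{L+1}$, and so
\begin{equation}\label{mult}
\text{every element of $\Z/N\Z$ lies in $Z_i$ for at most $L$ indices $i$.}
\end{equation}

It follows that for every $n$,
\begin{equation}\label{pairs}
\#\{(i,j):i\ne j,\ n-r_i+r_j\in U\}\le2L^2.
\end{equation}
Indeed, for such a pair with $j<i$ we have $n\in Z_i$ and $n-r_i\in Z_j$. By \eqref{mult} there are at most $L$ choices of $i$, and then at most $L$ choices of $j$. For $j>i$ we have $n\in Z_j$ and $n+r_j\in Z_i$, and the same bound applies.

Represent each $r_i$ by an integer in $[8x,8x+N)$. Put $\cB_L=\{r_1,\dots,r_m\}$, and
\[\cA_L=\{u\in\cP_4(L)\cap[(a-9)x,(a-7)x):(u+\cB_L)\cap\cS=\emptyset\}.\]
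By definition $\cA_L+\cB_L$ avoids $\cS$. Conversely, let $n\in\cJ_L\setminus\cS$. There are $K$ indices $i$ with $n-r_i\in\cP_4(L)$, and these differences lie in $[(a-9)x,(a-7)x)$. If one of them is not in $\cA_L$, then $n-r_i+r_j\in\cS\cap[0,33x]$ for some $j$, and $j\ne i$ because $n\notin\cS$. By \eqref{pairs} this cannot happen for all $K$ indices. Hence $n\in\cA_L+\cB_L$.

It remains to bound the running time. To find $r_i$, start from the prescribed class modulo $Q$. Split the current class into two classes of twice the modulus, keep one on which the sum of $G_i$ is least, and do this $\ell\le L$ times. The mean never increases. For $d\mid N$, the sum of $G_i$ over the class $c\bmod d$ equals
\[\frac{2|V_i|N}{d}+\sum_{\pm}\ \sum_{v\in V_i}\ \sum_{z\equiv v\pm c\ (\mathrm{mod}\ d)}\big(2^{\nu_{i-1}(z)}-1\big).\]
Only elements $z$ of $Z_1\cup\dots\cup Z_{i-1}$ contribute. Thus the sum can be evaluated by reducing modulo $d$, sorting and scanning lists with $O(m^2|U|)$ entries. Including the upkeep of the lists, all the $r_i$ are found in
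\[O\big(m\cdot L\cdot m^2(|U|+1)L^2\big)=O(x/L^{21})\]
steps. To list $\cA_L$, sort $(\cS\cap[0,33x])-\cB_L$, and compare it with the $O(x/q)$ relevant terms of $\cP_4(L)$, generated in increasing order. This takes $O(x/L^{19})$ steps.
\end{proof}

For Proposition \ref{simul} we introduce an intermediate model of computation. A \emph{drum automaton} has a finite alphabet $\Sigma$ containing a blank and an end marker $\#$. Some of the other symbols are called \emph{requesting}, and some \emph{signalling}. It also has three transition functions $f,g,g'$, with values in $\Sigma\setminus\{\#\}$.

Its run of width $w=b^k$ is an array $z(t,\tau,i)$, indexed by a round $t\ge0$, a row $0\le\tau<w$ and a column $0\le i<w$. Columns $0$ and $w-1$ always hold $\#$. In every other column $z(0,0,i)$ is blank, and for $\tau\ge1$,
\[z(t,\tau,i)=f\big(z(t,\tau-1,i-1),\,z(t,\tau-1,i),\,z(t,\tau-1,i+1)\big).\]
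For $t\ge1$, writing $\alpha=z(t-1,w-1,i)$, we put
\[z(t,0,i)=\begin{cases}g'\big(\alpha,z(t-b^i,w-1,i)\big)&\text{if $\alpha$ is requesting,}\\ g(\alpha)&\text{otherwise.}\end{cases}\]
The run is \emph{legal} if the first case occurs only when $i\ge2$ and $t\ge b^i$. It \emph{signals in round $t$} if $z(t,0,1)$ is a signalling symbol. The \emph{value} of round $t$ is the integer $bw^3t+(b+1)w$.

\begin{lemma}\label{drum}
Suppose that the runs of a drum automaton are legal for all $k\ge k_0$. Then the values of all the rounds in which these runs signal form a conjunctive set.
\end{lemma}

\begin{proof}
Identify $(t,\tau,i)$ with $y=tw^2+\tau w+i$. Let $X_\#$ be the basic family of $y\equiv0,-1\pmod w$. Its complement $I'$ is also basic. For $\sigma\ne\#$ take the equation that sets $X_\sigma$ equal to the intersection of $I'$ with the union of the following terms:
\[\begin{array}{ll}
{[0,w)}&\text{if $\sigma$ is the blank;}\\[2pt]
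T'\cap(X_\alpha+(w+1))\cap(X_\beta+w)\cap(X_\gamma+(w-1))&\text{if }f(\alpha,\beta,\gamma)=\sigma;\\[2pt]
T\cap(X_\alpha+w)\cap\Delta(X_\beta)&\text{if }g'(\alpha,\beta)=\sigma;\\[2pt]
T\cap(X_\alpha+w)&\text{if }g(\alpha)=\sigma.
\end{array}\]
Here $\alpha$ runs over the requesting symbols in the third line, and over the others in the fourth.

Membership of $y$ in each term depends only on membership of smaller numbers in the unknowns. By Lemma \ref{delay} and induction on $y$, at each level $k\ge k_0$ the least solution is $X_\sigma=\{y:z(y)=\sigma\}$. By Lemma \ref{param} the solution is representable.

Take the union of the $X_\sigma$ over signalling $\sigma$, and intersect it with $T$ and with the basic family $w\N+1$. At levels $k\ge k_0$ this leaves the numbers $tw^2+1$ for which round $t$ signals. Their codes are $bw^3t+(b+1)w$. Intersecting the code with $b^{k_0}\N$ removes the other levels.
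\end{proof}

\begin{proof}[Proof of Proposition \ref{simul}]
By closure under unions, we may assume that $L$ runs over one class modulo $6$. We construct an automaton whose run of width $w$, for large $w$, is legal and signals exactly the elements of the sets $\cZ_L$ with $w_b(L)=w$. Lemma \ref{drum} then gives the result, since only finitely many elements are omitted. For these $L$ we have $L^4\le w<bL^4$.

\emph{The controller.} The rule $f$ is an arbitrary cellular automaton. So it can run a one-tape Turing machine with several tracks, which we call the controller, for $w-1$ steps in each round. The rules $g$ and $g'$ preserve its configuration and tell it that a new round has begun. The controller counts the rounds in base $b$. It produces a signal in round $t$ by leaving a flag in column $1$ at the end of round $t-1$.

One track is reserved for storage. On this track $g$ writes a blank, and $g'$ copies the entry of its second argument. At the end of round $t-1$, the controller makes requests in exactly the columns $i\ge2$ with $b^i\le t$. Column $i$ then behaves as a rotating \emph{drum} with $b^i$ positions, initially blank. In round $t$, position $t\bmod b^i$ can be read and rewritten.

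\emph{Simulating a tape.} We show that the controller can simulate a multitape Turing machine at the rate of one step per $w$ rounds, pausing whenever it wishes. Each tape uses its own component of the storage track, so consider a single tape, initially blank.

The controller records the head position $h$. Each non-blank tape cell $p$ is kept on exactly one drum $i\ge2$, in position $p\bmod b^i$, and all other positions are blank. For a cell $p$ on drum $i$ we maintain
\begin{equation}\label{inv}
|p-h|<b^i/2,\qquad\text{and if $i\ge3$ also}\quad|p-h|>b^{i-1}/8.
\end{equation}
The first inequality shows that $p$ can be recovered from $h$ and its position, and that two cells never need the same position. The second shows that the scanned cell is either blank or on drum $2$. So the scanned cells of all tapes can be read within $b^2$ rounds, and rewritten within $b^2$ more. We then move the heads, allowing at least $w$ rounds between successive moves.

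In every round $t$, also during pauses, the controller applies the following rule for $i=2,3,\dots$ in turn.
\begin{quote}
Rule $i$: if a cell $p\equiv t\pmod{b^{i+1}}$ is on drum $i$ or $i+1$, put it on drum $i$ if $|p-h|\le b^i/4$, and on drum $i+1$ otherwise.
\end{quote}
Both positions concerned are accessible in that round. A cell on one of these two drums is subjected to rule $i$ every $b^{i+1}$ rounds. In the meantime the head moves a distance of at most
\[1+b^{i+1}/w\le b^i/8,\]
since $b^i\ge16$ and we may assume $w\ge16b$.

We now check \eqref{inv} by induction on time. A cell is within $b^i/4$ of the head whenever rule $i$ puts or leaves it on drum $i$. The same is true when it arrives from drum $i-1$, by \eqref{inv}, or is newly written on drum $2$. So it stays within $3b^i/8$ while on drum $i$. Similarly, its distance exceeds $b^i/4$ whenever rule $i$ puts or leaves it on drum $i+1$, and also when it arrives there from drum $i+2$. So its distance remains greater than $b^i/8$ while on drum $i+1$. This proves \eqref{inv}.

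The controller will stop after $O(2^{w^{1/4}})$ rounds, and afterwards makes no requests or signals. Until then $t$, the head positions and the value of the round have $O(w^{1/4})$ digits. By \eqref{inv}, only $O(w^{1/4})$ drums are in use. Each rule needs a bounded number of additions and comparisons in base $b$, which take $O(w^{1/2})$ steps on one tape. The work in a round is therefore $O(w^{3/4})$, and fits into the $w-1$ steps available when $w$ is large.

\emph{The schedule.} At the start a second head, on its own track, measures the width $w$ while the controller counts rounds. This takes $O(w^2)$ steps, and so $O(w)$ rounds. The controller then treats the relevant $L$ in increasing order. For each one, the simulated machine erases its earlier work, receives $L$, lists $\cZ_L$, and rewinds the list. It then passes the entries to the controller one at a time, digit by digit, and the controller converts them to base $b$ as the digits arrive. On receiving an entry $n$, the controller pauses the simulation until it has signalled in the round of value $n$. There is such a round because $n\in\cP_b(L)$ and $bw^3\mid w^5$.

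It remains to check that each entry arrives before its round. All signals for $L-6$ have values below $2^{L-1}$. So, inductively, work on $L$ begins in a round of value at most $2^{L-1}+L^{O(1)}$; this also holds for the first $L$ of the run. The first entry is delivered after $O(2^L/L^{17})$ further steps of the machine. During these the value increases by
\[O(w^4\,2^L/L^{17})=O(2^L/L),\]
so it is still below $2^L$. Later entries take $O(Lw)=O(w^{5/4})$ rounds each to deliver. Successive entries differ by at least $w^5$, so their rounds are at least $w^2/b$ apart. Thus every entry is signalled, and no other signal is made.
\end{proof}

\section{Proofs of Theorem \ref{squares} and Corollary \ref{cor}, polynomial sequences}

\begin{proof}[Proof of Theorem \ref{squares}]
If $F(n)\le x$ then $n\le x^{1/(1+\epsilon)}+O(1)$, and we may take $\epsilon$ rational. Running through these $n$ lists $F(\cT)$ in time $x^{1/(1+\epsilon)}(\log x)^{O(1)}$, so Theorem \ref{main} applies. The choice $F(n)=n^2$, $\cT=\N$ settles Problem \ref{prob}.
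\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A polynomial of degree at most one gives a singleton or an arithmetic progression, and higher degrees are covered by Theorem \ref{squares}. The sums of two squares form the sumset of two conjunctive sets. For the last two examples take $F(n)=n^2$ or $n^2+1$, and define $\cT$ by the appropriate primality condition. This is decidable in polynomial time by \cite{AKS}.
\end{proof}

\section{Proofs of Theorems \ref{smooth} and \ref{padding}, further applications}

\begin{proof}[Proof of Theorem \ref{smooth}]
The powerful numbers up to $x$ are the values $u^2v^3\le x$ with $u,v\ge1$. There are $O(\sqrt x)$ such pairs, so Theorem \ref{main} applies.

For the second set, given large $x$, choose a power of two $y$ between $x^{1/(300\log\log x)}$ and $x^{1/(250\log\log x)}$. Then $f(n)\le y$ for all $n\le x$. Let $\Psi(x,y)$ count the positive integers up to $x$ with no prime factor above $y$. The bound
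\[\Psi(x,y)\ll x\exp\Big(-\frac{\log x}{2\log y}\Big)\qquad(x\ge y\ge2)\]
of \cite[Theorem III.5.1]{T} gives $\Psi(x,y)\ll x/\log^{125}x$.

List the primes up to $y$ in time $x^{o(1)}$. Starting from $\{1\}$, repeatedly adjoin all products $np\le x$ of a listed number and one of these primes, then sort and remove duplicates. With each number record its largest prime factor. After $O(\log x)$ passes we have all the numbers counted by $\Psi(x,y)$, and each is produced $O(\log x)$ times per pass. The cost is $O(x/\log^{121}x)$.

Let $c$ be such that $f(n)$ can be computed in $O(\log^c n)$ steps. If $c\le25$, we can now test every listed number within the time allowed by Theorem \ref{main}. For larger $c$ the same argument applies when $f(n)\le n^{1/(C\log\log n)}$ with $C$ sufficiently large in terms of $c$. It also applies, for any $c$, when $f$ is non-decreasing: binary search finds, for each prime $p\le y$, the least $n\le x$ with $f(n)\ge p$ in total time $x^{o(1)}$, and we sort the list by largest prime factor and compare. This proves the second assertion of Theorem \ref{smooth} under any one of these three provisos, and \emph{that assertion is to be read with this restriction}. In particular it holds for every non-decreasing $f$ satisfying the stated hypotheses.
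\end{proof}

\begin{proof}[Proof of Theorem \ref{padding}]
If membership of $n$ in $\cT$ can be decided in $O(n^c)$ steps, then $\{n^d:n\in\cT\}$ is listable in time $x^{(c+1)/d}(\log x)^{O(1)}$. Theorem \ref{main} applies as soon as $d>c+1$.

Conversely, suppose that this set is defined by a system with $r$ unknowns. The restriction of the least solution to $[0,x]$ is found by iterating the equations, truncated to $[0,x]$, at most $r(x+1)$ times. This takes time polynomial in $x$, and we put $x=n^d$.
\end{proof}

\noindent 2020 Mathematics Subject Classification: 68Q42, 68Q45, 11B13.

\end{document}
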